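\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\GSM{G_{\rm SM}}

\begin{document}

\begin{center}
{\large\bf An Exactly Stable Proton with SU(5) Mass Relations\\ in Five Dimensions}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}

\noindent
We construct a supersymmetric SU(5) model on the orbifold $S^1/(Z_2\times Z_2')$ in which the
proton is exactly stable, gauge invariance enforces the relation $m_d=m_e^T$, and neutrinos have
see-saw Majorana masses. The light $Q$ and $E^c$ share a bulk ten-plet, while $U^c$ comes from a
second one. A gauged $Z_3$, free of local and global anomalies, gives $\Delta B=0$ mod 3 for
operators of any dimension and for non-perturbative effects. We bound the tree-level corrections
to the mass relation, which can be exponentially small. Up to matter parity, this $Z_3$ is the
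only exact symmetry that protects the proton and allows an SU(5) mass relation with Majorana
neutrinos. No symmetry protects the proton in the corresponding four-dimensional SU(5), SO(10)
or $E_6$ theories.

\section{Introduction}

Placing quarks and leptons in the same SU(5) multiplets has two famous consequences: their masses
are related, and the proton decays. The first is supported by the approximate equality
$m_b=m_\tau$ at high energy. The second has not been observed, and the partial lifetime for
$p\to e^+\pi^0$ exceeds $2.4\times10^{34}$ years \cite{sk}. It is natural to ask whether the two
consequences can be completely separated.

After Kawamura had shown that an orbifold compactification splits the Higgs doublets from the
triplets \cite{kawa}, Altarelli and Feruglio proposed such a separation \cite{af}. They put
matter on the SU(5) brane and gave quarks and leptons opposite orbifold parities. This forbids
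proton decay and keeps $m_d=m_e^T$ and Majorana neutrino masses. However, it removes a gauge
vertex from the kinetic term of a brane ten-plet. The gauge parameters are unrestricted on that
brane, so all its interactions must be SU(5) invariant \cite{hn1,hm} and the vertex has to be
present.

The gauge invariant SU(5) models known to us keep only one of the two properties. In the theory of
Hall and Nomura \cite{hn1,hn2,hn3} an $R$ symmetry removes the dangerous operators of dimension
four and five, and a third family on the brane gives $m_b=m_\tau$. Dimension six operators
remain, with an estimated lifetime of order $10^{34}$ years. Baryon number can instead be
conserved in perturbation theory if quarks and leptons come from different bulk multiplets
\cite{koba,as,agut}, but their Yukawa couplings are then unrelated. The four-dimensional model of
ref.~\cite{fg} also has no mass relation, and it needs three tunings to remove proton decay at
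tree level. A gauged discrete symmetry protecting the proton has been obtained with other groups,
which extend that of Pati and Salam: a six-dimensional SO(12) \cite{fnrv}, and colour-flavour
unification \cite{dk,kms}.

In this note we obtain both properties in SU(5), with full gauge invariance. We differ from
refs.~\cite{hn1,hm} in the way the light fields are distributed between two bulk ten-plets:
we take $(Q,E^c)$ and $U^c$, in place of $Q$ and $(U^c,E^c)$. A $Z_3$ that commutes with SU(5)
then acts at low energy as baryon triality \cite{ir}, and together with matter parity as proton
hexality \cite{dlt}. It is an exact gauge symmetry. It also forbids the operator $U^cD^cD^c$ and
$\Delta B=2$ transitions, which were allowed in ref.~\cite{af}.

We first describe the five-dimensional setting. We then show that the usual constructions cannot
work and that the symmetry is uniquely determined, and we build the matter sector. Finally we
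derive the selection rule and the mass relation, and prove that the anomalies cancel.

\section{The Model}

We describe $S^1/(Z_2\times Z_2')$ by its fundamental interval $0\le y\le\ell$, with
$\ell=\pi R/2$. The theory is an effective one, with a cutoff $M_*\gg1/\ell$. Its gauge and Higgs
sectors are those of ref.~\cite{kawa}. The gauge group is SU(5) in the bulk and at $y=0$. At
$y=\ell$ only the Standard Model group $\GSM$ acts, and the gauge bosons $X\sim(3,2,-5/6)$ vanish
there.

A hypermultiplet consists of an N=1 chiral multiplet $\Phi$ and a mirror $\hat\Phi$ in the
conjugate representation. Its superpotential is \cite{agw}
\beq
w_{\rm bulk}=\int_0^\ell dy~\hat\Phi\,(\nabla_y+m)\,\Phi~,
\label{bulk}
\eeq
where $\nabla_y$ is the covariant derivative and $m$ is real. On the covering circle $m$ is an
odd mass. The variation of eq.~(\ref{bulk}) contains the boundary term $\hat\Phi\,\delta\Phi$,
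which sets $\hat\Phi=0$ at both ends. If the term $-\hat\Phi\Phi$ is added at $y=\ell$, the
condition there becomes $\Phi=0$. We label the two cases by the corresponding parities of $\Phi$:
\beq
(+,+):~~\hat\Phi(0)=\hat\Phi(\ell)=0~,\qquad\qquad (+,-):~~\hat\Phi(0)=\Phi(\ell)=0~.
\eeq
The profiles of a mode of mass $M$ obey $(\partial_y+m)f=M\hat f$ and
$(-\partial_y+m)\hat f=Mf$. A massless mode exists only for $(+,+)$, with $f=e^{-my}$ and
$\hat f=0$. The massive modes have $\hat f\propto\sin ky$ and $M^2=m^2+k^2$, where
\beq
(+,+):~~\sin k\ell=0~,\qquad\qquad (+,-):~~m\sin k\ell=k\cos k\ell~.
\label{spec}
\eeq
For $m<0$ all roots are real, so that $M>|m|$. For $m\ell\gg1$ the $(+,-)$ tower has an
imaginary root, with $M\simeq2m\,e^{-m\ell}$.

The Higgs hypermultiplets $H\sim5$ and $\bar H\sim\bar5$ have $m=0$. Their doublets $H_{u,d}$ are
$(+,+)$ and their triplets $H^T_{u,d}$ are $(+,-)$. The light gauge and Higgs fields are
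therefore those of the minimal supersymmetric model (MSSM).

\section{Matter Fields}

Before choosing the matter fields we ask which symmetries are possible. We assume that the low
energy theory is the MSSM, with the observed fermion masses and mixings, Majorana neutrinos, and
non-zero $\mu$ and gaugino masses. By an {\em exact symmetry} we mean a linear, unitary internal
symmetry $g$ of the quantum theory, gauged or global, which commutes with $\GSM$ and is unbroken
before electroweak symmetry breaking. Because of the gaugino masses we may take $g$ to commute
with supersymmetry, multiplying it by $(-1)^F$ if necessary.

The representation $(3,2,-5/6)$ occurs once among the gauge bosons, so $g$ multiplies $X$ by a
phase. We remove this phase by a hypercharge rotation. From now on $g$ thus commutes with SU(5),
and each irreducible SU(5) multiplet can be chosen to have a definite phase under $g$.

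On the three light $Q$'s, $g$ commutes with the hermitian squares of both quark mass matrices.
These have non-degenerate spectra and the mixing matrix has no zero entry, so $g$ is a common
phase $e^{i\varphi_Q}$. The same argument applies to $L$, with the charged lepton and neutrino
matrices. Since the charged fermion mass matrices are invertible, the phases of $U^c$, $D^c$ and
$E^c$ are family independent too. Writing $\theta$ for the phase of $H_u$, the $\mu$ term gives
$H_d$ the phase $-\theta$, and the fermion masses require, modulo $2\pi$,
\beq
\varphi_Q+\varphi_U=-\theta~,\qquad
\varphi_Q+\varphi_D=\varphi_E+\varphi_L=\theta~,\qquad
2(\varphi_L+\theta)=0~.
\label{cond}
\eeq
The operator $QQ\,U^{c\dagger}E^{c\dagger}$, which induces $p\to e^+\pi^0$, has the phase
\beq
\delta=2\varphi_Q-\varphi_U-\varphi_E~.
\eeq
A symmetry can protect the proton only if $\delta\ne0$.

We first consider four dimensions. {\em In a weakly coupled, spontaneously broken SU(5) theory
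with finitely many fields, where all fermions charged under $\GSM$ except the three families are
massive before electroweak symmetry breaking, every exact symmetry has $\delta=0$.} We use the
counting argument of ref.~\cite{witten}, which has also been applied to $R$ symmetries
\cite{frv,clrs}. Let $d(w,\varphi)$ be the number of left-handed fermions with SU(5) weight $w$
and phase $\varphi$, and set
\beq
I(w,\varphi)=d(w,\varphi)-d(-w,-\varphi)~.
\eeq
Each eigenspace of $g$ is a representation of SU(5), so $I$ is invariant under the Weyl group.
The mass matrix pairs $(w,\varphi)$ with $(-w,-\varphi)$, so massive fermions cancel in $I$.
Hence $I(w,\varphi_Q)=3$ at the weights of $Q$. The weights of $Q$, $U^c$ and $E^c$ form a single
Weyl orbit. It follows that $\varphi_Q=\varphi_U=\varphi_E$, and $\delta=0$. Supersymmetry plays
no role here. The proof holds for any gauge group that contains the standard SU(5) and only one
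copy of $X$, because $g$ can again be made to commute with SU(5). This includes SO(10), $E_6$ and
SU($N$).

The usual orbifold models do not help. Suppose that the SU(5) matter multiplets are $10$'s and
$\bar5$'s and that the light spectrum is fixed by parities alone. In a bulk $10$, the $Z_2'$
parity of $Q$ is opposite to that of $U^c$ and $E^c$. The zero modes $Q$ and $E^c$ then belong to
different multiplets, with independent Yukawa couplings. Fields localised at $y=\ell$ are not
related by SU(5) at all. A mass relation therefore needs a light ten-plet at $y=0$. This gives
$\varphi_Q=\varphi_U=\varphi_E$, and again $\delta=0$. Since the phases are family independent,
one such ten-plet is enough, even if it belongs to the third family.

We now allow arbitrary matter multiplets and brane masses. An SU(5) invariant Yukawa operator
contributes to both $m_d$ and $m_e$ only if one of its multiplets contains both a light $Q$ and
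a light $E^c$. Indeed, the centre of SU(5) distinguishes these two fields from $D^c$, $L$ and
$H_d$. An SU(5) mass relation, even for one family, thus requires $\varphi_Q=\varphi_E$.
The solution of eq.~(\ref{cond}) is then
\beq
g=e^{i\theta z}\,(P_M)^k~,\qquad
z(Q,\,E^c,\,D^c,\,L,\,U^c,\,H_u,\,H_d)=(2,\,2,\,-1,\,-1,\,-3,\,1,\,-1)~,
\label{z}
\eeq
where $k=0,1$ and $P_M$ is matter parity. The SU(2) instanton vertex has the phase
$9\varphi_Q+3\varphi_L=15\,\theta$, which must vanish. The multiples of $\theta=2\pi/5$ act as
the centre of SU(5), and $\delta=5\theta$. {\em Up to $\GSM$ transformations and matter parity,
the only exact symmetry of the light fields compatible with an SU(5) mass relation is therefore
the $Z_3$ generated by $e^{2\pi iz/3}$.} It has $\delta\ne0$.

Equation (\ref{z}) tells us how to build the model. We gauge ${\rm SU(5)}\times Z_3\times Z_2^M$,
where $Z_2^M$ is generated by $P_M$. For each family we put $F=(D^c,L)$ and a singlet $\nu^c$ on
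the brane at $y=0$, and two ten-plet hypermultiplets in the bulk,
\beq
T=(Q,\,U',\,E^c)~,\quad z=2~;\qquad\qquad T'=(Q',\,U^c,\,E')~,\quad z=-3~.
\eeq
The primed components will be heavy. Mirrors have the opposite $z$, and only $z$ mod 3 is a gauge
charge.

We start from the ordinary orbifold parities \cite{hn1,hm}: $Q$, $U^c$ and $E'$ are $(+,+)$,
while $Q'$, $U'$ and $E^c$ are $(+,-)$. This leaves the wrong charged singlet massless. To
exchange it we add at $y=\ell$, for each family, two matter-odd chiral multiplets
$S\sim(1,1,1)$ with $z=2$ and $\bar S\sim(1,1,-1)$ with $z=3$. The most general mass term for
matter on that brane is
\beq
w_\ell=\lambda\,S\hat E^c-\lambda'\,\bar SE'~.
\label{flip}
\eeq
The other $\GSM$ invariant bilinears, $S\bar S$, $\hat E^cE'$, $Q\hat Q'$ and $U^c\hat U'$, have
$z=\pm5$ and are forbidden. We take the matrices $\lambda,\lambda'$ to be invertible and suppress
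their family indices.

Such terms are known to change the boundary conditions \cite{nsw,csaki}. The full boundary
superpotential for $E^c$ is $-\hat E^c(E^c-\lambda S)$, and the boundary variation with respect
to $E'$ is $(\hat E'-\lambda'\bar S)\,\delta E'$. Hence
\beq
E^c(\ell)=\lambda S~,\qquad\qquad \hat E'(\ell)=\lambda'\bar S~.
\label{bc}
\eeq
When we eliminate $S$ and $\bar S$, the boundary superpotential vanishes for $E^c$ and becomes
$-\hat E'E'$ for $E'$. Thus $E^c$ is now a $(+,+)$ field and $E'$ a $(+,-)$ field. The only
remnants of $S$ and $\bar S$ are the brane kinetic terms $|\lambda^{-1}E^c|^2$ and
$|\lambda'^{-1}\hat E'|^2$. For the natural size $|\lambda|^2,|\lambda'|^2\sim M_*$ these are
comparable to the kinetic terms expected on the brane in any case. The spectrum is shown in
table 1. Without any tuning, the massless matter is three MSSM families and the $\nu^c$.

\begin{center}
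\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
multiplet & location & $z$ & light fields $[B]$ & $(+,-)$ fields $[B]$\\
\hline
gauge & bulk & $0$ & $\GSM$ vectors $[0]$ & $X~[\frac13]$\\
$H$ & bulk & $1$ & $H_u~[0]$ & $H_u^T~[\frac13]$\\
$\bar H$ & bulk & $-1$ & $H_d~[0]$ & $H_d^T~[-\frac13]$\\
$T_i$ & bulk & $2$ & $Q~[\frac13]$,~~$E^c~[0]$ & $U'~[\frac23]$\\
$T'_i$ & bulk & $-3$ & $U^c~[-\frac13]$ & $Q'~[-\frac23]$,~~$E'~[-1]$\\
$F_i$ & $y=0$ & $-1$ & $D^c~[-\frac13]$,~~$L~[0]$ & \\
$\nu^c_i$ & $y=0$ & $0$ & $\nu^c~[0]$ & \\
\hline
\end{tabular}
\end{center}
Table 1. Fields after the elimination of $S$ and $\bar S$, before the $\nu^c$ mass is included.
The baryon number $B$ is defined in eq.~(\ref{B}).

\section{Matter interactions on the branes}

The Yukawa couplings and the Majorana mass are located at $y=0$ and are invariant under the full
gauge group:
\beq
w_0=y_d^{ij}\,T_iF_j\bar H+y_u^{ij}\,T_iT'_jH+y_\nu^{ij}\,F_i\nu^c_jH
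+\tfrac12M_R^{ij}\,\nu^c_i\nu^c_j~.
\label{w0}
\eeq
The $Z_3$ forbids $TTH$, $T'T'H$ and $T'F\bar H$. Up to signs, the first two operators are
\begin{align}
TF\bar H&=QD^cH_d+E^cLH_d+QLH_d^T+U'D^cH_d^T~,\nonumber\\
TT'H&=QU^cH_u+E^cU^cH_u^T+U'Q'H_u+QQ'H_u^T+U'E'H_u^T~.
\end{align}
The terms without primed fields are the Higgs couplings retained in ref.~\cite{af}. The couplings
to two quarks, which were projected out there, are present here as SU(5) demands, but one of the
quarks is heavy. Likewise $X$ connects $Q$ to $E^c$ and $D^c$ to $L$, while its other vertices
with a light quark contain $U'$ or $Q'$.

We first discuss proton decay. On all fields define\footnote{Baryon number as a combination of an
external charge and a gauge generator is an old idea \cite{grs,lsw}. The charge $z$ is the
overall U(1) of U(5), which is known to forbid $10\,10\,5$ in D-brane models \cite{bklo}.}
\beq
B=\frac{z-2Y}{5}~.
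\label{B}
\eeq
By table 1 this is the usual baryon number on the light fields. Equations (\ref{bulk}),
(\ref{flip}) and (\ref{w0}) conserve $z$, and hence $B$. Higher dimensional operators and
non-perturbative effects need only conserve $z$ mod 3. Consider the gauge transformation
\beq
\Omega=e^{2\pi iz/3}\,e^{-4\pi iY/3}=e^{10\pi iB/3}~.
\eeq
It belongs to the gauge group at every $y$, and we show in section 5 that it has no anomaly. It
leaves $H_u$ and $H_d$ invariant, so it survives electroweak symmetry breaking. We assume that
the supersymmetry breaking sector is neutral under $Z_3$. On states of integer baryon number
$\Omega=e^{-2\pi iB/3}$. Therefore {\em every amplitude obeys}
\beq
\Delta B=0\pmod 3~.
\label{rule}
\eeq
All particles lighter than the proton have $B=0$, including a possible light gravitino or
neutralino. The proton is thus exactly stable, for all values of $\ell$, $M_*$ and the couplings.
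Neutron-antineutron oscillations and dinucleon decays are forbidden as well. No stronger rule on
$\Delta B$ is possible, because electroweak instantons have $\Delta B=3$.

We next derive the mass relation, allowing for SU(5) breaking at $y=\ell$. No down quark or
charged lepton Yukawa coupling can be written there, since $F$ lives at $y=0$. What can appear
are different kinetic terms for $Q$ and $E^c$, with hermitian matrices $\kappa_Q$ and $\kappa_E$
of norm at most $\kappa\sim1/M_*$.\footnote{The matrix $\kappa_E$ includes the remnant of $S$.
At this order in $1/M_*$, brane bilinears with a $y$ derivative reduce to kinetic terms by the
bulk equations of motion.} Let $m={\rm diag}(m_i)$ be the bulk mass matrix of the $T_i$, and let
$\kappa_0\ge0$ be their SU(5) invariant kinetic term at $y=0$. The zero modes of $Q$ and $E^c$
have the same profile $e^{-my}$, so their kinetic matrices are
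\beq
N_{Q,E}=N+e^{-m\ell}\,\kappa_{Q,E}\,e^{-m\ell}~,\qquad\quad
N=\kappa_0+\frac{1-e^{-2m\ell}}{2m}~.
\eeq
As hermitian matrices they satisfy
\beq
(1-\epsilon)N\le N_{Q,E}\le(1+\epsilon)N~,\qquad\quad
\epsilon=\frac{\kappa}{\ell}\,\max_i\frac{2m_i\ell}{e^{2m_i\ell}-1}~.
\label{eps}
\eeq
We take $m_i\ge0$, so that $\epsilon\le\kappa/\ell\ll1$. The fields $D^c$ and $L$ have a common
kinetic matrix $N_F$. Treating $Q$ and $E^c$ as row vectors, and omitting the common Higgs
normalisation, the canonical Yukawa matrices are
$Y_d=N_Q^{-1/2}y_dN_F^{-1/2}$ and $Y_e^T=N_E^{-1/2}y_dN_F^{-1/2}$. Hence
\beq
m_d=A\,m_e^T~,\qquad\qquad A=N_Q^{-1/2}N_E^{1/2}~.
\label{rel}
\eeq
By eq.~(\ref{eps}), the eigenvalues of $AA^\dagger=N_Q^{-1/2}N_EN_Q^{-1/2}$ lie between
$(1-\epsilon)/(1+\epsilon)$ and its inverse. The min-max principle then gives, for the ordered
masses at tree level,
\beq
\sqrt{\frac{1-\epsilon}{1+\epsilon}}~\le~\frac{m_{d_j}}{m_{e_j}}~\le~
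\sqrt{\frac{1+\epsilon}{1-\epsilon}}~,\qquad\quad j=1,2,3~.
\label{bound}
\eeq
For $\kappa/\ell=10^{-2}$ the relation holds to about one percent with flat profiles, and to
$2\times10^{-4}$ if all $m_i\ell\ge3$. As in any unified theory, loop threshold corrections have
to be added.

The matrices $y_u$, $y_\nu$ and $M_R$ are unconstrained, and the see-saw mechanism works as usual.
Equation (\ref{rel}) keeps the SU(5) connection between left-handed lepton mixing and
right-handed down quark mixing. The up matrix need not be symmetric. No prediction for masses or
mixings is lost by this, since any matrix can be made symmetric by a unitary rotation of $U^c$.

For the first two families the minimal relation is unwanted, and it can be removed in the
standard way \cite{hn1,hn2}. We replace each of $F_1$ and $F_2$ by two bulk $\bar5$'s, one with a
light $D^c$ and one with a light $L$, both with $z=-1$. The light fields have the same charges as
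before, so eq.~(\ref{rule}) still holds. If we orthonormalise starting from $F_3$,
eq.~(\ref{rel}) applies to the third columns, while the first two columns of $Y_d$ and $Y_e^T$
are independent and volume suppressed. The squared largest singular value of a matrix with
columns $c_j$ lies between $|c_3|^2$ and $\sum_j|c_j|^2$. Thus $m_b=m_\tau$ holds up to
$O(\epsilon)$ and to terms quadratic in the small columns. No other constraint arises. For $A=1$
and any unitary $V$, the matrices $V{\rm diag}(m_{d_1},m_{d_2},m_b)$ and
$V{\rm diag}(m_{e_1},m_{e_2},m_\tau)$ have the same third column as soon as $m_b=m_\tau$.

Gauge coupling unification is preserved if $T_i$ and $T'_i$ have equal bulk masses, a condition
that was not needed so far. In each family the $(+,+)$ fields $Q,U^c,E^c$ fill a $10$, and so do
the $(+,-)$ fields $Q',U',E'$. By eq.~(\ref{spec}), up to the small brane kinetic terms, every
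matter level consists of complete SU(5) multiplets. The one-loop differences of the inverse
gauge couplings are then those computed in ref.~\cite{hn2}.

The top quark is a bulk field, so its Yukawa coupling calls for a positive $m_3$. We can only
estimate its size. The strong coupling rules of ref.~\cite{hn3}, with $v=M_*\ell/\pi\approx60$,
give $y_t\sim4\pi v^{-3/2}\,(2m_3\ell)$ for $m_3\ell\gg1$. This is about $0.5$ for
$m_3\ell=10$, that is $m_3\approx M_*/20$. For $1/\ell=5\times10^{14}$ GeV the lightest $(+,-)$
level is then a complete $10+\overline{10}$ near $5\times10^{11}$ GeV. Finally, brane masses for
the Higgs fields are allowed by $Z_3$. They can be suppressed by the approximate $R$ symmetry of
ref.~\cite{hn1}, which eqs.~(\ref{bulk}), (\ref{flip}) and (\ref{w0}) respect if all matter
fields, their mirrors, $S$ and $\bar S$ have $R=1$. The stability of the proton does not rely on
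it.

\section{Cancellation of anomalies}

For eq.~(\ref{rule}) to be exact, the anomalies must cancel on each brane separately
\cite{ssz}, including those not seen in triangle diagrams. We first reduce the problem to a
four-dimensional one, using the description of anomaly inflow by massive fermions \cite{wy}.

A bulk Dirac fermion with $(+,-)$ conditions on all its components has a gauge invariant
regularisation. We take Pauli--Villars fields with the same boundary conditions and large
negative $m$, which by eq.~(\ref{spec}) have no light mode on either brane. Next, by
eq.~(\ref{bc}), a $(+,+)$ component is a $(+,-)$ component plus a Weyl fermion at $y=\ell$ with
the same charges, joined to it by a gauge invariant mass term. Lastly, a Weyl multiplet at $y=0$
is the limit $m\to+\infty$ of a bulk fermion whose components are all $(+,+)$. The heavy modes and
the regulators leave a bulk Chern--Simons term, more precisely an $\eta$ invariant. We include
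it, with its supersymmetric completion \cite{agw}, in the definition of the model.

The fermions of the model, gauginos included, are thus equivalent to an anomaly-free bulk system
plus one Weyl fermion at $y=\ell$ for each light field of table 1. It remains to show that this
set has no anomaly under $\GSM\times Z_3\times Z_2^M$. The anomalies of baryon triality and
proton hexality were studied in refs.~\cite{ir,dlt,gm}. We give a direct proof that also covers
the mixed anomalies, for the global form $\GSM={\rm S(U(3)\times U(2))}$ inherited from SU(5).

We embed the group in
\beq
K={\rm U(3)}\times{\rm U(2)}\times{\rm U(1)}_\chi~.
\eeq
The centres of U(3) and U(2) act with the integer charges $3B$ and $2(B+Y)$, whose sum is $z$.
The charge $\chi$ equals $3(B-L)$ on the families and zero on the other fermions, so that
$P_M=(-1)^\chi$. Higgsinos and gauginos form real representations of $K$ and do not contribute.
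For families that include $\nu^c$, all triangle anomalies without a factor $B$ vanish, as is well
known. The quarks are vector-like under colour, $B$ and $\chi$, and their hypercharges add up to
zero. The only non-zero coefficients are then
\beq
\sum_{\rm doublets}B=3~,\qquad\qquad\sum BY^2=-\frac32~.
\label{anom}
\eeq
As an auxiliary device we add a set of colourless fermions of the kind used in ref.~\cite{dfw},
with $\chi=0$ and
\beq
({\rm SU(2)},Y,B)=(2,\tfrac12,-3)\,,~~(1,-1,3)\,,~~(1,0,3)\,,~~(2,-\tfrac12,0)\,,~~(1,1,0)~.
\label{aux}
\eeq
These are representations of $K$, and together they are vector-like under $\GSM$. They have
$\sum B=\sum B^3=\sum B^2Y=0$ and contribute $-3$ and $+3/2$ to the two sums in
eq.~(\ref{anom}). The enlarged set thus has no perturbative anomaly under $K$.

Its remaining anomaly is a character of the bordism group $\Omega_5^{\rm Spin}(BK)$
\cite{wy,gm}, which we now show to vanish. The integral cohomology of the classifying space $BK$
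is a polynomial ring in the Chern classes $a_1,a_2,a_3$ of U(3), $b_1,b_2$ of U(2) and $x$ of
U(1). The spin bordism groups of a point in degrees $0,\dots,5$ are
$\mathbb Z,Z_2,Z_2,0,\mathbb Z,0$. The only term of total degree five in the Atiyah--Hirzebruch
spectral sequence is therefore $H_4(BK;Z_2)$. The differential $d_2$ leaving this term is dual to
the Steenrod square $Sq^2$. The one entering it is the same map preceded by reduction mod 2
\cite{teich}, which is onto here. What survives is dual to the kernel of $Sq^2$ on
$H^4(BK;Z_2)$, divided by the image of $Sq^2$. The image is spanned by $a_1^2$, $b_1^2$ and
$x^2$. The other five basis elements, $a_1b_1$, $a_1x$, $b_1x$, $a_2$ and $b_2$, are sent to
\beq
a_1b_1(a_1+b_1)\,,\quad a_1x(a_1+x)\,,\quad b_1x(b_1+x)\,,\quad a_1a_2+a_3\,,\quad b_1b_2~,
\eeq
which are linearly independent. The kernel equals the image, and $\Omega_5^{\rm Spin}(BK)=0$.

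The enlarged set is thus free of all anomalies under $K$, and hence under its subgroup
$\GSM\times Z_3\times Z_2^M$. Under this subgroup $B=\pm3$ cannot be told from $B=0$. The
fermions of eq.~(\ref{aux}) then form two Dirac pairs and a neutral singlet, and all of them
admit invariant masses. They carry no anomaly and can be removed. This completes the proof.

\section{Conclusion}

The SU(5) mass relation needs $Q$ to share a multiplet with $E^c$, and $D^c$ with $L$. Proton
decay by gauge boson exchange needs, in addition, that $Q$ share a multiplet with $U^c$. In
four-dimensional SU(5) with the observed chiral spectrum no symmetry can separate these
conditions, and orbifold parities alone cannot either. We have shown that two charged singlets
per family on the SU(5) breaking brane do separate them. The resulting model is gauge invariant
and anomaly free, and baryon number changes only in multiples of three. It keeps doublet-triplet
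splitting, gauge coupling unification, the see-saw mechanism and $m_d=m_e^T$, or only
$m_b=m_\tau$ if one prefers. The symmetry that makes this possible is unique up to matter parity.

We have not specified the breaking of supersymmetry, explained the flavour hierarchies, computed
the loop thresholds to $m_b/m_\tau$, or given a completion above $M_*$. The selection rule is
independent of all of these as long as the $Z_3$ gauge symmetry is unbroken. The model would be
excluded by the observation of nucleon decay, dinucleon decay or neutron-antineutron
oscillations at any rate.

\end{document}
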